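\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mq}{\mathcal{M}_q}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\ramp}{\mathsf{h}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

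\begin{document}

\title[The sharp range of existence in single-plane plasticity]{On the sharp range of existence for single-plane strain-gradient plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existence of minimisers, single-crystal plasticity, cross-hardening, quasiconvexity, slip bands}
\subjclass[2020]{49J45, 74C15, 74G65}

\begin{abstract}
We determine the exponents for which finite-strain, single-plane, strain-gradient elastoplasticity, with $L^p$-hardening and an $L^q$-coercive elastic energy, admits minimisers. The existence theorem of Anguige, Dondl \& Kru\v{z}\'{\i}k assumes polyconvexity and $2/p+1/q<1$, which excludes linear hardening. We prove existence whenever $1/p+1/q<1$, both for quasiconvex densities of $q$-growth and for the usual polyconvex densities of nonlinear elasticity. Conversely, for every pair with $1/p+1/q\ge1$, including the critical line, we give examples without a minimiser, in which a slip band of bounded energy collapses to a discontinuity. The main step is to show that, although the plastic strain converges only weakly, the elastic strain generates a gradient Young measure at almost every point. This step requires no relation between the exponents.
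\end{abstract}

\maketitle

\section{Introduction and main results}

A ductile single crystal deforms permanently by slip: dislocations glide along finitely many families of lattice planes, each of which contributes a simple shear to the plastic strain. Dislocations on different planes obstruct one another. Ortiz and Repetto \cite{OR} showed that this \emph{cross-hardening} makes the incremental energy non-convex, and so accounts for the lamellar patterns seen in deformed crystals. If the effect is infinitely strong, only one slip system may operate at each point. When geometrically necessary dislocations are penalised, this constraint relaxes to a \emph{single-plane condition} \cite{AD}, which is still not convex.

The resulting problem is as follows. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $m_1,\dots,m_N$ be unit vectors, no two of them parallel. A \emph{slip} is a family $s=\{s_j\}_{j=1}^N$ of maps $s_j\in L^1(\Omega;m_j^\perp)$. Its plastic strain and its dislocation measure are
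\[
F_\pl(s)=\Id+\sum_{j=1}^Ns_j\otimes m_j,\qquad \G(s)=\sum_{j=1}^N|\nabla_{m_j^\perp}s_j|,
\]
and the single-plane condition reads
\begin{equation}\tag{SP}\label{SP}
|s_i||s_j|=0\quad\text{a.e., for } i\ne j.
\end{equation}
The energy of a deformation $y$ and a slip $s$ is
\[
E(y,s)=\begin{cases}\displaystyle\int_\Omega W\big(\nabla y\,F_\pl(s)^{-1}\big)\dx+E_\pl(s)&\text{if \eqref{SP} holds},\\ +\infty&\text{otherwise}.\end{cases}
\]
Both $W$ and $E_\pl$ may take the value $+\infty$. Writing $c,C$ for positive constants, we assume that
\begin{gather}
W(A)\ge c|A|^q-C,\label{Wlow}\\
E_\pl\text{ is sequentially w.l.s.c.\ in }L^p,\qquad E_\pl(s)\ge c\big(\|s\|_{L^p}^p+\G(s)(\Omega)\big).\label{P}
\end{gather}

Existence in multiplicative elastoplasticity is often obtained by penalising the full gradient of $F_\pl$, which makes the plastic strain strongly compact \cite{MaM}. Mielke and M\"uller \cite{MM} showed that control of its curl suffices for polyconvex $W$. Building on their work, on the div-curl lemma of \cite{CDM} and on an exclusion lemma of Conti and Ortiz \cite{CO}, Anguige, Dondl and Kru\v{z}\'{\i}k \cite[Theorem 1]{ADK} obtained minimisers of $E$ for polyconvex $W$ when $p>2$ and $q>p/(p-2)$, that is, when $2/p+1/q<1$. More recently, Le and Nguyen \cite{LN} treated one slip system in plane strain, with a particular polyconvex density and a pointwise bound on the slip. These arguments all rest on weak continuity of the minors of the elastic strain $F_\el=\nabla y\,F_\pl^{-1}$.

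Here we describe the oscillations of $F_\el$ directly, and this leads to our main result.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ satisfy
\[
\frac1r:=\frac1p+\frac1q<1.
\]
Assume \eqref{Wlow}, \eqref{P} and one of the following:
\begin{enumerate}[\rm(W1)]
\item $W$ is quasiconvex and $W(A)\le C(1+|A|^q)$;
\item $W$ is polyconvex, $q\ge2$ and $W(A)\ge c|\cof A|^{3/2}-C$.
\end{enumerate}
Then $E$ has a minimiser in $W^{1,r}\times L^p$.

So does $E(y,s)+\mathcal L(y)$, subject to $y=y_0$ on $\Gamma$, whenever $y_0\in W^{1,r}$, the set $\Gamma\subset\partial\Omega$ has positive area, and the load $\mathcal L$ is sequentially w.l.s.c.\ in $W^{1,r}$ with $\mathcal L(y)\ge-C(1+\|y\|_{W^{1,r}})$.
\end{theorem}

\begin{remark}
Linear hardening, $p=2$, is now admissible for every $q>2$, and any $p>1$ is admissible if $q$ is large. Polyconvexity \cite{Ball} means that $W(A)=h(A,\cof A,\det A)$ with $h$ convex and lower semicontinuous. Thus (W2), which is the class of M\"uller, Qi and Yan \cite{MQY}, allows $W(A)=+\infty$ for $\det A\le0$. For $q\ge3$ its cofactor bound follows from \eqref{Wlow}, so every polyconvex $W$ is covered.
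\end{remark}

\begin{remark}\label{rem:cof}
No cofactor bound appears in the statement of \cite[Theorem 1]{ADK}. Its proof, however, takes $\cof F_\el$ to be bounded in $L^q$, and pairs two fields in $L^r$, which requires $r\ge2$. With the corresponding hypotheses on $W$, condition (W2) holds. We make no existence claim for the remaining polyconvex densities, those with $q<3$ which satisfy neither (W1) nor (W2). Example \ref{ex:BM} shows that Theorem \ref{thm:main}, with its load term, does not extend to them. It also shows that quasiconvexity cannot be dropped from (W1).
\end{remark}

For linearised elasticity any $p>1$ suffices \cite[Theorem 2]{ADK}, and one might hope for the same at finite strain. This is false: the range in Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$ and $1<q<\infty$ satisfy $1/p+1/q\ge1$, and let $N=1$.
\begin{enumerate}[\rm(a)]
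\item There are a convex, frame-indifferent $W$ satisfying \eqref{Wlow} and {\rm(W1)}, a convex $E_\pl$ satisfying \eqref{P}, and Dirichlet data on two faces of a cube, for which $E$ has no minimiser in $W^{1,1}\times L^p$.
\item Let $W\ge0$ be any lower semicontinuous density which satisfies \eqref{Wlow}, vanishes exactly on $SO(3)$, and obeys $W(\diag(\lambda,1,1))\le C\lambda^q$ for $\lambda\ge1$. Then there are a domain $\Omega$ and an $E_\pl$ satisfying \eqref{P} for which $E$, without boundary conditions or loads, has no minimiser in $W^{1,1}\times L^p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) gives optimality within the class (W2) as well. For $q\ge2$, with $\|\cdot\|$ the operator norm, take $W(A)=(\|A\|-1)_+^q+(\|\cof A\|-1)_+^{3/2}+(1/\det A-1)_+$ if $\det A>0$, and $W(A)=+\infty$ otherwise.
\end{remark}

Theorem \ref{thm:main} follows from a semicontinuity result in which $p$ does not appear.

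\begin{theorem}\label{thm:lsc}
Let $1<q<\infty$. Let $s^k$ be slips satisfying \eqref{SP}, with $s^k\weak s$ in $L^1$ and $\sup_k\G(s^k)(\Omega)<\infty$. Let $y_k,y\in W^{1,1}(\Omega;\R^3)$, with $y_k\to y$ in measure, and suppose that $F_k=\nabla y_k\,F_\pl(s^k)^{-1}$ is bounded in $L^q$. Then $s$ satisfies \eqref{SP}, $F_k\weak F:=\nabla y\,F_\pl(s)^{-1}$ in $L^q$, and
\[
\int_\Omega W(F)\dx\le\liminf_{k\to\infty}\int_\Omega W(F_k)\dx
\]
for every $W$ satisfying \eqref{Wlow} and either {\rm(W1)} or {\rm(W2)}.
\end{theorem}

Thus, for $p>1$, what is lost at $1/p+1/q=1$ is only the compactness of the deformations in a Sobolev space.

To prove Theorem \ref{thm:lsc} we blow up at a typical point, following \cite{FM}. The slip becomes a laminate on one family of planes, up to a small error. Such a laminate is compatible, so we can pass to an intermediate configuration, as one does in dislocation-free plasticity \cite{St}. The error is small only in $L^1$, and it multiplies an unbounded gradient. We remove it by a Lipschitz approximation modelled on those of Acerbi and Fusco \cite{AF} and, in $SBV$, of Ambrosio \cite{Amb} and Kristensen \cite{Kr}.

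The article is arranged as follows. Section \ref{sec:model} contains notation and a product rule for slips. In Section \ref{sec:jensen} we reduce (W1) and (W2) to a single inequality. Section \ref{sec:existence} contains the proofs of Theorems \ref{thm:main} and \ref{thm:lsc}, followed by the counter-examples.

\section{Ingredients of the single-plane model}\label{sec:model}

\subsection{Plastic strain and dislocations}
Under \eqref{SP} we have $F_\pl(s)^{-1}=\Id-\sum_js_j\otimes m_j$. Matrices carry the Frobenius norm, and $|\nabla_{m^\perp}v|$ is the total variation of the distributional derivative of $v$ along $m^\perp$. If $v$ takes values in $m^\perp$, then $|\dv v|\le\sqrt2\,|\nabla_{m^\perp}v|$. We will need to integrate by parts without knowing that $|v||\nabla\psi|$ is integrable.

\begin{lemma}\label{lem:product}
Let $U\subset\R^3$ be open, and let $v\in L^1(U;m^\perp)$ with $|\nabla_{m^\perp}v|(U)<\infty$. Suppose that $\psi\in W^{1,1}(U)\cap L^\infty(U)$ and $v\cdot\nabla\psi\in L^1(U)$. Then, for all $\zeta\in C_c^\infty(U)$,
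\[
\Big|\int_U\zeta\,v\cdot\nabla\psi+\psi\,v\cdot\nabla\zeta\dx\Big|\le\|\psi\|_\infty\int_U|\zeta|\dd|\dv v|.
\]
\end{lemma}

\begin{proof}
For bounded $v$ with $\dv v$ a measure, this follows by mollifying $\psi$. In general, choose a smooth, compactly supported $\eta_\ep:[0,\infty)\to[0,1]$ with $\eta_\ep=1$ on $[0,1/\ep]$ and $|t\eta_\ep'(t)|\le\ep$. The bounded field $v_\ep=\eta_\ep(|v|)v$ satisfies
\[
|\dv v_\ep|\le|\dv v|+\ep|\nabla_{m^\perp}v|.
\]
For smooth $v$ this is the chain rule, since $v\perp m$, and the general case follows by mollifying $v$. Apply the bounded case to $v_\ep$ and let $\ep\to0$. Dominated convergence applies because $|v_\ep\cdot\nabla\psi|\le|v\cdot\nabla\psi|$.
\end{proof}

\subsection{Young measures and maximal functions}
We use the following standard facts \cite{Ped}. A bounded sequence $V_k$ in $L^q$ has a subsequence which generates a family of probability measures $\nu_x$, in the sense that $f(V_k)\weak\langle\nu_x,f\rangle$ in $L^1$ whenever $f$ is continuous and $f(V_k)$ is equi-integrable. It suffices to test this with $f\in C_0$. If $f$ is lower semicontinuous and bounded below, then
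\begin{equation}\label{YM}
\liminf_k\int f(V_k)\dx\ge\int\langle\nu_x,f\rangle\dx.
\end{equation}
Sequences whose difference tends to zero in measure generate the same family.

Let $\Mq$ be the set of probability measures $\nu$ on $\R^{3\times3}$ such that, on some ball $B$, the constant family $\nu$ is generated by the gradients of a bounded sequence $w_n$ in $W^{1,q}(B;\R^3)$. Write $\bar\nu$ for the barycentre. By the decomposition lemma \cite{FMP,Kr}, the sequence can be chosen so that
\begin{equation}\label{gen}
w_n-\bar\nu x\in C_c^\infty(B;\R^3)\quad\text{and}\quad|\nabla w_n|^q\text{ is equi-integrable}.
\end{equation}

Finally, $B_R=B_R(0)$, and $\Mx$ is the centred maximal operator, acting on functions and measures extended by zero. It is of weak type $(1,1)$ and is bounded on $L^q$.

\section{Jensen's inequality for the elastic energy}\label{sec:jensen}

Apart from lower semicontinuity, the only consequence of (W1) or (W2) that we need is the following property, known as closed $W^{1,q}$-quasiconvexity. The first case is classical. In the second, the use of the isoperimetric inequality comes from \cite{MQY}.

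\begin{proposition}\label{prop:jensen}
Assume \eqref{Wlow} and either {\rm(W1)} or {\rm(W2)}. Then $W(\bar\nu)\le\langle\nu,W\rangle$ for all $\nu\in\Mq$.
\end{proposition}

\begin{proof}
Put $A=\bar\nu$, take $w_n$ as in \eqref{gen}, and extend it by $Ax$ to $\R^3$. Under (W1), $W$ is continuous and $\langle\nu,W\rangle=\lim\fint_BW(\nabla w_n)\ge W(A)$.

Under (W2) we may assume $\langle\nu,W\rangle<\infty$, so that $|\cof|^{3/2}$ is $\nu$-integrable. So is $\det$, because $|\det|\le|\cof|^{3/2}$. Since $q\ge2$, we have $\langle\nu,\cof\rangle=\lim\fint_B\cof\nabla w_n=\cof A$. By Jensen's inequality for $h$, it remains to prove that $\langle\nu,\det\rangle=\det A$.

Write $w=w_n$ and $g=|\cof\nabla w|$. For a bounded set $D$ of finite perimeter,
\begin{equation}\label{iso}
\Big|\int_D\det\nabla w\dx\Big|\le C\Big(\int_{\partial D}g\dd\mathcal H^2\Big)^{3/2}.
\end{equation}
Indeed, let $d(\xi)$ be the sum of the signs of $\det\nabla w$ over $D\cap w^{-1}(\xi)$. The area formula and the Piola identity give $\int d=\int_D\det\nabla w$ and $|\nabla d|(\R^3)\le\int_{\partial D}g$. As $d$ is integer-valued, $|d|\le|d|^{3/2}$, and \eqref{iso} follows from the Sobolev inequality.

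For $\lambda>2|\cof A|$, the set $U=\{\Mx g>\lambda\}$ is open and bounded, and
\begin{equation}\label{Usize}
|U|\le\frac C\lambda\int_B(g-\lambda/2)_+\dx.
\end{equation}
Cover $U$ by balls $B_{r_i}(x_i)$ with $r_i=\frac18\dist(x_i,\R^3\setminus U)$, such that the balls $B_{r_i/5}(x_i)$ are disjoint. Each doubled ball meets a bounded number of the other doubled balls, all of comparable radius. It also lies in a ball of radius $10r_i$ centred outside $U$, so the integral of $g$ over it is at most $C\lambda r_i^3$. Hence there is a ball $B_i'$ about $x_i$, with radius in $(r_i,2r_i)$, such that $\int_{\partial B_i'}g\le C\lambda r_i^2$. The sets $D_i=B_i'\setminus\bigcup_{l<i}B_l'$ partition $U$ and satisfy $\int_{\partial D_i}g\le C\lambda r_i^2$. Summing \eqref{iso} gives
\[
\Big|\int_U\det\nabla w\dx\Big|\le C\lambda^{3/2}|U|.
\]

Let $\det_\lambda$ be the determinant truncated at $\pm\lambda^{3/2}$. The difference $\det\nabla w-\det_\lambda\nabla w$ vanishes outside $B\cap U$, and $\int_B\det\nabla w=|B|\det A$. Therefore $\big||B|\det A-\int_B\det_\lambda\nabla w\big|\le C\lambda^{3/2}|U|$. Using \eqref{Usize} and letting $n\to\infty$, we obtain
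\[
|\det A-\langle\nu,{\det}_\lambda\rangle|\le C\lambda^{1/2}\big\langle\nu,(|\cof|-\lambda/2)_+\big\rangle\le C\int_{\{|\cof|>\lambda/2\}}|\cof|^{3/2}\dd\nu.
\]
Now let $\lambda\to\infty$.
\end{proof}

\section{Existence and non-existence of minimisers}\label{sec:existence}

\subsection{Minimising sequences}

\begin{proposition}\label{prop:compact}
In either problem of Theorem \ref{thm:main}, let $(y_k,s^k)$ be a sequence whose energy is bounded above. In the first problem, normalise $\int_\Omega y_k=0$. Then the elastic strains are bounded in $L^q$ and $\G(s^k)(\Omega)$ is bounded. Along a subsequence, $y_k\weak y$ in $W^{1,r}$ and $s^k\weak s$ in $L^p$.
\end{proposition}

\begin{proof}
As in \cite{MM}, Young's inequality gives $|\nabla y|^r\le|F_\el|^q+|F_\pl|^p$. Hence
\[
E(y,s)\ge c\big(\|\nabla y\|_{L^r}^r+\|F_\el\|_{L^q}^q+\|s\|_{L^p}^p+\G(s)(\Omega)\big)-C.
\]
Since $r>1$, the load is absorbed using Poincar\'e's inequality, and both spaces are reflexive.
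\end{proof}

\subsection{Blow-up and the single-plane condition}
In this subsection and the next we assume the hypotheses of Theorem \ref{thm:lsc}, and that $F_k$ generates $\nu_x$.

\begin{lemma}\label{lem:blowup}
For a.e.\ $x_0\in\Omega$ there are $\rho_n\to0$ and $k_n\to\infty$ such that
\[
u_n(x)=\frac{y_{k_n}(x_0+\rho_nx)-y(x_0)}{\rho_n},\qquad\sigma^n(x)=s^{k_n}(x_0+\rho_nx),\qquad G_n=\nabla u_n\,F_\pl(\sigma^n)^{-1}
\]
have the following properties on every ball $B_R$:
\begin{enumerate}[\rm(i)]
\item $u_n\to\nabla y(x_0)x$ in measure;
\item $\sigma^n\weak s(x_0)$ in $L^1$, and $\G(\sigma^n)(B_R)\to0$;
\item $G_n$ is bounded in $L^q$ and generates the constant family $\nu_{x_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s^k$ is equi-integrable, $\int_\Omega\Theta(|s^k|)$ is bounded for some superlinear $\Theta\ge0$. Along a subsequence, the measures $\beta_k=(\Theta(|s^k|)+|F_k|^q)\dx+\G(s^k)$ converge weakly-$*$ to a finite measure $\beta$. Almost every $x_0$ has the following properties. First, $\beta(\overline B_\rho(x_0))\le K\rho^3$ for some $K$ and all small $\rho$. Second, $y$ has approximate differential $\nabla y(x_0)$ at $x_0$. Third, $x_0$ is a Lebesgue point of $s$ and of each $x\mapsto\langle\nu_x,f_l\rangle$, where $\{f_l\}$ is a fixed dense sequence in $C_0(\R^{3\times3})$.

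Put $\rho_n=n^{-2}$, with $n$ large. The rescalings of $y$, $s$ and $\langle\nu_x,f_l\rangle$ converge locally to $\nabla y(x_0)x$, $s(x_0)$ and $\langle\nu_{x_0},f_l\rangle$, the first in measure and the others in $L^1$. For fixed $n$, all sufficiently large $k_n$ satisfy $\beta_{k_n}(\overline B_{R\rho_n}(x_0))\le(K+1)(R\rho_n)^3$ for $R=1,\dots,n$. After rescaling, this gives
\begin{equation}\label{scaled}
\int_{B_R}\Theta(|\sigma^n|)+|G_n|^q\dx+\rho_n^{-1}\G(\sigma^n)(B_R)\le(K+1)R^3.
\end{equation}
A diagonal choice of $k_n$ also gives (i), together with convergence of $\sigma^n$ and $f_l(G_n)$ against a countable dense family of test functions. The bounds and the equi-integrability in \eqref{scaled} then yield (ii) and (iii).
\end{proof}

Fix such a point $x_0$. Let $a_j^n(t)\in m_j^\perp$ be the mean of $\sigma_j^n$ over the unit disc with centre $tm_j$ in the plane $\{x\cdot m_j=t\}$. By (ii), $a_j^n\weak s_j(x_0)$ in $L^1(-R,R)$ for every $R$. Poincar\'e's inequality in each plane, applied first to mollifications of $\sigma_j^n$, gives for $R\ge1$
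\begin{equation}\label{laminate}
\int_{B_R}|\sigma_j^n(x)-a_j^n(x\cdot m_j)|\dx\le C_R\,\G(\sigma^n)(B_{2R})\to0.
\end{equation}
This yields a strong local form of the exclusion principle of \cite{CO,ADK}.

\begin{lemma}\label{lem:exclusion}
After passing to a subsequence and relabelling the planes, $\sigma_j^n\to0$ strongly in $L^1(B_R)$ for all $R$ and all $j\ne1$. In particular, $s_j(x_0)=0$ for $j\ne1$.
\end{lemma}

\begin{proof}
Let $\chi(v)=\min\{|v|,1\}$. Along a subsequence, $\alpha_j(R)=\lim_n\int_{-R}^R\chi(a_j^n)\dd t$ exists for all $j$ and $R\in\N$. For $i\ne j$, condition \eqref{SP} implies
\[
\chi(a_i^n(x\cdot m_i))\,\chi(a_j^n(x\cdot m_j))\le|\sigma_i^n(x)-a_i^n(x\cdot m_i)|+|\sigma_j^n(x)-a_j^n(x\cdot m_j)|.
\]
Integrate over the parallelepiped on which $|x\cdot m_i|$, $|x\cdot m_j|$ and $|x\cdot(m_i\times m_j)|$ are less than $R$. Fubini's theorem and \eqref{laminate} give $\alpha_i(R)\alpha_j(R)=0$. The $\alpha_j$ are non-decreasing, so all but at most one of them vanish identically. If $\alpha_j\equiv0$, then $\sigma_j^n\to0$ locally in measure by \eqref{laminate}, and hence locally in $L^1$ by equi-integrability.
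\end{proof}

\subsection{Oscillations of the elastic strain}
The next lemma takes the place of weak continuity of minors.

\begin{lemma}\label{lem:main}
The measure $\nu_{x_0}$ belongs to $\Mq$. Its barycentre is $A=\nabla y(x_0)P^{-1}$, where $P=\Id+s_1(x_0)\otimes m_1$.
\end{lemma}

\begin{proof}
\emph{The intermediate configuration.} Fix $R>|P^{-1}|+1$. Put $\ep_n=\sum_{j\ne1}\|\sigma_j^n\|_{L^1(B_R)}$, and choose $L_n\to\infty$ with $L_n\ep_n\to0$. The functions $a_1^n$ are equi-integrable. Truncating and mollifying them, we obtain $b_n\in C^\infty(\R;m_1^\perp)$ with
\[
|b_n|\le L_n,\qquad\|b_n-a_1^n\|_{L^1(-R,R)}\to0.
\]
Define
\[
\phi_n(x)=x+\int_0^{x\cdot m_1}b_n(t)\dd t,\qquad P_n=\nabla\phi_n=\Id+b_n(x\cdot m_1)\otimes m_1.
\]
Then $\phi_n$ is a volume-preserving diffeomorphism of $\R^3$, and its inverse is obtained by changing the sign of $b_n$. Since $b_n\weak s_1(x_0)$ in $L^1(-R,R)$, we have $\phi_n^{\pm1}(x)\to P^{\pm1}x$ uniformly on $B_R$. In particular, $\phi_n^{-1}(B_1)\subset B_R$ for large $n$. On $B_1$, set
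\[
z_n=u_n\circ\phi_n^{-1}\in W^{1,1},\qquad H_n=G_n\circ\phi_n^{-1}.
\]
By Lemma \ref{lem:blowup}, $z_n\to Ax$ in measure and $H_n$ is bounded in $L^q$. Moreover, $H_n$ generates $\nu_{x_0}$, because for $\zeta\in C_c(B_1)$ and $f\in C_0$,
\[
\int\zeta f(H_n)\dx=\int_{B_R}(\zeta\circ\phi_n)f(G_n)\dx\to\langle\nu_{x_0},f\rangle\int\zeta\dx.
\]

\emph{The residual slip.} Put $\tau_1=\sigma_1^n-b_n(x\cdot m_1)$ and $\tau_j=\sigma_j^n$ for $j\ne1$, suppressing the index $n$. Let $v_j=(P_n\tau_j)\circ\phi_n^{-1}$. Since $F_\pl(\sigma^n)^{-1}=P_n^{-1}-\sum_j\tau_j\otimes m_j$, the chain rule gives
\begin{equation}\label{residual}
\nabla z_n=H_n+\sum_j(\nabla z_n\,v_j)\otimes m_j.
\end{equation}
Let $\varrho_n=\sum_j|v_j|$, and let $\mu_n$ be the image of $\sum_j|\dv\tau_j|$ under $\phi_n$, restricted to $B_1$. We have $P_n\tau_1=\tau_1$, $|P_n\tau_j|\le(1+L_n)|\tau_j|$ and $\nabla_{m_j^\perp}\tau_j=\nabla_{m_j^\perp}\sigma_j^n$. Hence \eqref{laminate}, the choice of $L_n$ and Lemma \ref{lem:blowup}(ii) show that
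\begin{equation}\label{small}
\|\varrho_n\|_{L^1(B_1)}+\mu_n(B_1)\to0.
\end{equation}

Each $\nabla u_n\,\tau_j$ is integrable on $B_R$. Indeed, $b_n$ is bounded, and \eqref{SP} gives $\nabla u_n\,\sigma_j^n=(\nabla u_n-G_n)m_j$ wherever $\sigma_j^n\ne0$. Let $z$ be a component of $z_n$, let $T\in C^1(\R;[0,1])$ have bounded derivative, and put $\psi=T(z)$. Lemma \ref{lem:product} applies to $\tau_j$ and $\psi\circ\phi_n$. Since $\tau_j\cdot\nabla(f\circ\phi_n)=(v_j\cdot\nabla f)\circ\phi_n$ for Sobolev functions $f$, it gives
\[
\sum_j\Big|\int(\zeta\cdot m_j)\,v_j\cdot\nabla\psi\dx\Big|\le\int\varrho_n|\nabla\zeta|\dx+\int|\zeta|\dd\mu_n
\]
for all $\zeta\in C_c^\infty(B_1;\R^3)$. Multiplying the relevant row of \eqref{residual} by $T'(z)\zeta$ and integrating, we find that
\begin{equation}\label{weakgrad}
\Big|\int T(z)\dv\zeta\dx\Big|\le\|T'\|_\infty\int g|\zeta|\dx+\int\varrho|\nabla\zeta|\dx+\int|\zeta|\dd\mu,
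\end{equation}
with $g=|H_n|$, $\varrho=\varrho_n$ and $\mu=\mu_n$.

\emph{Lipschitz approximation.} Let $B=B_{1/8}$, and let $\ep_0\le\frac12$ be the constant of Lemma \ref{lem:pointwise} below. By \eqref{small}, the sets $Z_n=B\cap\{\Mx\varrho_n+\Mx\mu_n>\ep_0\}$ satisfy $|Z_n|\to0$. Choose $\lambda_n\to\infty$ with $\lambda_n^q|Z_n|\le1$, and set
\[
S_n=Z_n\cup\big(B\cap\{\Mx|H_n|>\lambda_n\}\big).
\]
Then $\lambda_n^q|S_n|\le C$. By \eqref{weakgrad} and Lemma \ref{lem:pointwise}, $z_n$ agrees a.e.\ on $B\setminus S_n$ with a $C\lambda_n$-Lipschitz map $w_n:B\to\R^3$. Almost everywhere on this set we have $\nabla w_n=\nabla z_n$ and $\varrho_n\le\frac12$, so \eqref{residual} gives
\[
|\nabla w_n|\le2|H_n|,\qquad|\nabla w_n-H_n|\le2\varrho_n|H_n|.
\]
Consequently,
\[
\int_B|\nabla w_n|^q\dx\le2^q\int_B|H_n|^q\dx+C\lambda_n^q|S_n|\le C,
\]
and $\nabla w_n-H_n\to0$ and $w_n\to Ax$ in measure. Thus $w_n\weak Ax$ in $W^{1,q}(B;\R^3)$, and $\nabla w_n$ generates $\nu_{x_0}$. This proves both claims.
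\end{proof}

\begin{lemma}\label{lem:pointwise}
There are absolute constants $\ep_0\in(0,\frac12]$ and $C$ with the following property. Let $z,g,\varrho\in L^1(B_1)$ with $g,\varrho\ge0$, and let $\mu\ge0$ be a finite measure on $B_1$. Suppose that \eqref{weakgrad} holds for all $\zeta\in C_c^\infty(B_1;\R^3)$ and all $T\in C^1(\R;[0,1])$ with bounded derivative. Then
\[
|z(x)-z(x')|\le C|x-x'|\big(\Mx g(x)+\Mx g(x')\big)
\]
for all Lebesgue points $x,x'\in B_{1/8}$ of $z$ at which $\Mx\varrho+\Mx\mu\le\ep_0$.
\end{lemma}

\begin{proof}
Let $B=B_t(x)\subset\subset B_1$, $\psi=T(z)$, $\bar\psi=\fint_B\psi$ and $V=\int_B|\psi-\bar\psi|^2$. By Bogovskii's theorem \cite{Bog}, there is $\zeta_0\in W_0^{1,2}(B;\R^3)$ with $\dv\zeta_0=\psi-\bar\psi$ and $\|\nabla\zeta_0\|_{L^2}^2\le CV$. For each $\lambda>0$, Lipschitz truncation \cite{AF,DMS} provides $\zeta\in W_0^{1,\infty}(B;\R^3)$ with
\[
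|\nabla\zeta|\le C\lambda,\qquad|\{\zeta\ne\zeta_0\}|\le C\lambda^{-2}\|\nabla\zeta_0\|_{L^2}^2.
\]
The constants are independent of $t$, by scaling. The Cauchy--Schwarz inequality gives $\|\nabla(\zeta-\zeta_0)\|_{L^1}\le CV/\lambda$. Since $\int_B\psi\dv\zeta_0=V$ and $0\le\psi\le1$, a sufficiently large absolute choice of $\lambda$ yields
\[
\int_B\psi\dv\zeta\dx\ge V/2,\qquad|\nabla\zeta|\le C,\qquad|\zeta|\le Ct.
\]
By extension by zero and mollification, $\zeta$ is admissible in \eqref{weakgrad}. As $t\le1$, we obtain
\begin{equation}\label{variance}
\fint_B|\psi-\bar\psi|^2\le C_0\big(t\|T'\|_\infty\Mx g(x)+\Mx\varrho(x)+\Mx\mu(x)\big),
\end{equation}
with an absolute constant $C_0\ge1$. Set $\ep_0=1/(128C_0)$.

Let $x$ be as in the statement, and let $B'\subset B$ be a ball of radius $t/2$. Let $c_B$ and $c_{B'}$ be medians of $z$ on these balls. If they differ, choose a monotone $T$ with $T(c_B)=0$, $T(c_{B'})=1$ and $|T'|\le2/|c_B-c_{B'}|$. Then $\psi=0$ on at least half of $B$, and $\psi=1$ on at least one sixteenth of $B$. The left-hand side of \eqref{variance} is therefore at least $1/64$, and so
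\begin{equation}\label{medians}
|c_B-c_{B'}|\le256\,C_0\,t\,\Mx g(x).
\end{equation}
At a Lebesgue point the medians converge to $z(x)$. Summing \eqref{medians} over concentric dyadic balls gives $|z(x)-c_{B_t(x)}|\le Ct\,\Mx g(x)$, and the same holds at $x'$. To conclude, apply \eqref{medians} to $B_d(x')\subset B_{2d}(x)\subset B_{5/8}$, where $d=|x-x'|$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:lsc}}
In the setting of Theorem \ref{thm:lsc}, pass to a subsequence which realises the lower limit and generates $\nu_x$. Lemma \ref{lem:exclusion} shows that $s$ satisfies \eqref{SP}. By Lemma \ref{lem:main}, $\nu_x\in\Mq$ and $\bar\nu_x=F(x)$ almost everywhere. Hence \eqref{YM} and Proposition \ref{prop:jensen} give
\[
\liminf_k\int_\Omega W(F_k)\dx\ge\int_\Omega\langle\nu_x,W\rangle\dx\ge\int_\Omega W(F)\dx.
\]
The identification $\bar\nu_x=F(x)$ holds for every generating subsequence, so the whole sequence $F_k$ converges weakly to $F$. This proves Theorem \ref{thm:lsc}.

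For Theorem \ref{thm:main}, we may assume that the energy is not identically $+\infty$. Apply Proposition \ref{prop:compact} to a minimising sequence. By Rellich's theorem, $y_k\to y$ in measure, so Theorem \ref{thm:lsc} applies. The Dirichlet condition is weakly closed, and $E_\pl$ and $\mathcal L$ are w.l.s.c. Hence $(y,s)$ is a minimiser.\qed

\subsection{Counter-examples for $1/p+1/q\ge1$}
Examples \ref{ex:convex} and \ref{ex:ring} prove parts (a) and (b) of Theorem \ref{thm:sharp}. Both use a thin band of large slip, slightly tilted against the slip plane. That large slips and large stretches can be combined cheaply is known from single-slip models without gradient terms \cite{CDKl,CDK}. Here the dislocation energy of the band also stays bounded.

We take $m_1=e_3$, and write $\nabla'=(\partial_1,\partial_2)$ and $\ramp(t)=\min\{t_+,1\}$.

\begin{example}\label{ex:convex}
Let $\Omega=(0,1)^3$. Write $s=(c_1,c_2,0)$, extended by zero to $\R^3$, and put
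\[
W(A)=\frac1q|Ae_3|^q+\frac1q\big(|Ae_1|^2+|Ae_2|^2\big)^{q/2},\qquad E_\pl(s)=\frac1p\int_\Omega|s|^p\dx+\frac12\sum_{i=1}^2|\nabla'c_i|(\R^3).
\]
The last term is the laminated curl of \cite{AD}, with dislocations on the boundary included. Clearly $E_\pl$ is convex and satisfies \eqref{P}.

Let $\kappa=1$ if $1/p+1/q=1$, and $\kappa=0$ otherwise. The function
\[
\omega(f)=\tfrac1q|f|^q-\kappa f+\kappa\big(1-\tfrac1q\big)
\]
is convex, non-negative and $C^1$, and $\omega(\kappa)=0$. Fix $\gamma>1$ with $2\omega(\frac{\gamma+\kappa}2)>1$. We impose $y=0$ on $\{x_3=0\}$ and $y=\gamma e_1$ on $\{x_3=1\}$. With $E_0=\kappa(\gamma-1+\frac1q)$, we claim that $\inf E=E_0+1$, and that the infimum is not attained.

\emph{Upper bound.} Put $J=\gamma-\kappa$ and, for small $\theta>0$, $\delta=J\theta^{1+p/q}$. Let $\Sigma=\Omega\cap\{0<x_3+\theta x_1-\frac12<\delta\}$, and set
\[
y=\Big(\kappa x_3+J\,\ramp\Big(\frac{x_3+\theta x_1-\frac12}{\delta}\Big)\Big)e_1,\qquad s=\theta^{-1}\mathbf 1_\Sigma\,e_1.
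\]
The columns of $F_\el$ are $\theta^{-p/q}\mathbf 1_\Sigma e_1$, $0$ and $\kappa e_1$. Also $|\Sigma|=\delta$ and $|\nabla'c_1|(\R^3)=2+4\delta/\theta$. Thus, as $\theta\to0$,
\[
E(y,s)=\frac\kappa q+\Big(\frac1p+\frac1q\Big)J\theta^{p(\frac1p+\frac1q-1)}+1+2J\theta^{p/q}\to\frac\kappa q+\kappa J+1=E_0+1.
\]

\emph{Lower bound.} Let $(y,s)$ be admissible with finite energy. Put $u=y\cdot e_1$ and $f=\partial_3u-s\cdot\nabla u$. Then $f$ is an entry of $F_\el e_3$, so $s\cdot\nabla u\in L^1$. Using $\kappa\,s\cdot\nabla u\le\frac1p|s|^p+\frac1q|\nabla'u|^q$ and $\int_\Omega\partial_3u=\gamma$, we find that
\begin{equation}\label{lb1}
E(y,s)\ge E_0+\int_\Omega\omega(f)\dx+\frac12\sum_i|\nabla'c_i|(\R^3).
\end{equation}
We now use a calibration, in the spirit of \cite{ABD}. Set
\[
v=\frac{u+\kappa}{1+x_3},\qquad\psi=\min\{1,(1+x_3)\,\omega(v)\}.
\]
Then $\psi$ is a Lipschitz function of $(x_3,u)$, with trace $0$ on the bottom face and $1$ on the top face, and $s\cdot\nabla\psi\in L^1$. On $\{\psi<1\}$, convexity gives
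\[
\partial_3\psi-s\cdot\nabla\psi=\omega(v)+\omega'(v)(f-v)\le\omega(f).
\]
On $\{\psi=1\}$ the left-hand side vanishes a.e. Extend $\psi-\frac12$ to a function in $W^{1,1}(\R^3)$ bounded by $\frac12$, and apply Lemma \ref{lem:product} with $\zeta=1$ near $\overline\Omega$. This yields
\begin{equation}\label{lb2}
1=\int_\Omega\partial_3\psi\dx\le\int_\Omega\omega(f)\dx+\frac12|\dv s|(\R^3).
\end{equation}

The total masses satisfy $|\nabla'c_i|(\R^3)^2\ge|\partial_1c_i|(\R^3)^2+|\partial_2c_i|(\R^3)^2$. If $c_i\ne0$, both terms on the right are positive, since $c_i$ has compact support. Hence, if $s\ne0$, then $|\dv s|(\R^3)<\sum_i|\nabla'c_i|(\R^3)$, and \eqref{lb1}--\eqref{lb2} give $E>E_0+1$. If $s=0$, then $\int_\Omega\omega(f)\ge\omega(\gamma)\ge2\omega(\frac{\gamma+\kappa}2)>1$ by convexity, with the same conclusion.
\end{example}

\begin{example}\label{ex:ring}
Let $W$ be as in Theorem \ref{thm:sharp}(b). Consider the ring
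\[
\Omega=(0,1)\times\Big(\big((0,3)\times(-2,3)\big)\setminus\big([1,2]\times[-1,2]\big)\Big).
\]
One of its legs is $L=(0,1)^2\times(-1,2)$, which contains the block $K=(0,1)^2\times(-1,0)$. Put $s^0=-\mathbf 1_Ke_1$, and let $I(s)$ be the infimum of the elastic energy over $y\in W^{1,1}$ at fixed slip $s$.

First, $I(s^0)>0$. Otherwise there are $y_n$, bounded in $W^{1,q}$, whose elastic strains approach $SO(3)$ in measure, and hence in $L^t$ for $1<t<q$. On a bounded Lipschitz domain one has the rigidity estimate \cite{FJM,CS}
\[
\min_{Q\in SO(3)}\|\nabla w-Q\|_{L^t}\le C\|\dist(\nabla w,SO(3))\|_{L^t}.
\]
Apply it on $\Omega\setminus\overline K$ and on the sheared block $(\Id-e_1\otimes e_3)K$. A weak limit $y\in W^{1,q}(\Omega;\R^3)$ then equals $Qx+a$ on $\Omega\setminus\overline K$ and $Q'(x-x_3e_1)+a'$ on $K$, with $Q,Q'\in SO(3)$. Matching traces at $x_3=0$ gives $Q=Q'$ and $a=a'$. Matching them at $x_3=-1$ gives $Qe_1=0$, a contradiction.

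Next, we relieve this residual stress with a band. For fixed $\ep>0$ and small $\delta$, put $\eta=\ep\delta^{1-1/q}$ and $\theta=\eta-\delta\in(0,1)$. Let $\Sigma=L\cap\{0<x_3+\theta x_1-1<\delta\}$, and define
\[
s^\delta=s^0+\eta^{-1}\mathbf 1_\Sigma\,e_1,\qquad y^\delta=x+\mathbf 1_L\Big(\ramp\Big(\frac{x_3+\theta x_1-1}\delta\Big)-\ramp(x_3+1)\Big)e_1.
\]
The map $y^\delta$ is Lipschitz. Its elastic strain is $\diag(\eta/\delta,1,1)$ on $\Sigma$ and $\Id$ elsewhere. Since $|\Sigma|=\delta$, we have $I(s^\delta)\le C\ep^q$, and we fix $\ep$ so that $C\ep^q<I(s^0)$. Furthermore,
\[
\G(s^\delta)(\Omega)=\frac{2\theta}\eta\le2,\qquad\|s^\delta-s^0\|_{L^p}^p=\ep^{-p}\delta^{p(\frac1p+\frac1q-1)}\le\ep^{-p},\qquad\|s^\delta-s^0\|_{L^1}=\ep^{-1}\delta^{1/q}.
\]
Thus $s^\delta\weak s^0$ in $L^p$ as $\delta\to0$.

Choose $\delta_k\downarrow0$ with $I(s^{\delta_k})\to\ell<I(s^0)$. Set
\[
E_\pl(s^0)=\Lambda,\qquad E_\pl(s^{\delta_k})=\Lambda+|I(s^{\delta_k})-\ell|+1/k,
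\]
and $E_\pl=+\infty$ elsewhere. Every non-empty sublevel set consists of $s^0$ and terms of a sequence converging weakly to $s^0$, so it is weakly closed. Hence \eqref{P} holds for large $\Lambda$. By construction $\inf E=\Lambda+\ell$, whereas $E(y,s)>\Lambda+\ell$ for every pair $(y,s)$.
\end{example}

\subsection{The hypotheses on the elastic energy}
Finally, we justify Remark \ref{rem:cof}, using an argument of Ball and Murat \cite{BM}.

\begin{example}\label{ex:BM}
Let $\Omega=B_1$, let $E_\pl(0)=0$, and let $E_\pl=+\infty$ otherwise. Suppose that $W$ satisfies \eqref{Wlow} and that, for some matrix $A$,
\[
I_A:=\inf\Big\{\int_\Omega W(\nabla y)\dx:\ y\in Ax+W_0^{1,q}\Big\}<|\Omega|\,W(A).
\]
Impose $y=Ax$ on $\partial\Omega$, and take $\mathcal L(y)=\int_\Omega|y-Ax|\dx$. Fill almost all of $\Omega$ with small disjoint balls, each carrying a rescaled copy of a given competitor. This preserves the elastic energy and makes $\mathcal L$ arbitrarily small. Thus $\inf(E+\mathcal L)=I_A$. A minimiser would have to equal $Ax$, whose energy is larger, so none exists.

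This applies to every continuous $W$ which is not quasiconvex. For $q<3$ it also applies, with $A=\Id$, to the polyconvex density $W(F)=|F|^q+\Lambda|\det F|$ for large $\Lambda$, because $x/|x|$ belongs to $W^{1,q}$ and has zero Jacobian almost everywhere.
\end{example}

\end{document}
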